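\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Radial ruptures of thin films]{On radial rupture solutions of thin film equations: a proof by relative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq2$, $\alpha>1$ and $p>0$, and consider the Neumann problem for
\[
\triangle h=\frac1\alpha h^{-\alpha}-p\quad\text{in }B_R(0)\subset\mathbb{R}^N .
\]
H. Jiang and W.-M. Ni proved that a radial solution with nonempty zero set exists precisely for a discrete sequence of radii $R$, and that it is then unique. We give a short, self-contained proof of their theorem. One differential inequality for a weighted relative energy yields the existence of the rupture solution, its uniqueness, and the convergence of smooth solutions to it.
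\end{abstract}
\maketitle

\section{Introduction}

The thickness $h$ of a viscous film moving under surface tension and van der Waals attraction is modeled by
\[
h_t=\nabla\cdot(h^3\nabla p),\qquad p=\frac13h^{-3}-\triangle h .
\]
In a closed container, a film at rest has constant pressure $p$. With a general exponent and dimension, this gives the problem
\begin{equation}\label{eq:h}
\left\{
\begin{array}{ll}
\triangle h=\frac1\alpha h^{-\alpha}-p&\text{in }B_R(0)\subset\mathbb{R}^N,\\[2pt]
\frac{\partial h}{\partial\nu}=0&\text{on }\partial B_R(0).
\end{array}
\right.
\end{equation}
We always assume $N\geq2$, $\alpha>1$ and $p>0$. As in \cite{JN}, solutions are nonnegative, continuous on the closed ball and not identically zero, and the equation is imposed only where $h>0$. A solution which vanishes somewhere in $B_R(0)$ is a \textit{rupture solution}.

The radial solutions of \eqref{eq:h} were classified by H. Jiang and W.-M. Ni \cite{JN}. For more general nonlinearities, rupture solutions were obtained by Z. Guo, D. Ye and F. Zhou \cite{GYZ} when $N\geq3$, and by H. Jiang and A. Miloua \cite{JM} when $N=2$. In \cite{GM}, M. Ghergu and Y. Miyamoto used a generalized Emden transformation to prove uniqueness, together with the convergence of smooth solutions to the rupture solution, for a class of operators containing the Laplacian in dimensions $N\geq3$. More recently, Y. Li and Y. Zhang \cite{LZ} constructed rupture solutions of weighted equations and expanded them to all orders, again in logarithmic variables.

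Our purpose is to give a simpler proof of the main result of \cite{JN}. To state it, let $p_0>0$ be any number with the following property:
\begin{equation}\label{eq:p0}
\begin{gathered}
\text{if $0<p\leq p_0$ and $R=1$, then every smooth}\\
\text{positive radial solution of \eqref{eq:h} is constant.}
\end{gathered}
\end{equation}
The constant used in \cite{JN}, which comes from a theorem of M. del Pino and G. Hernandez \cite{DH}, is such a number. We do not rely on that theorem; see Remark \ref{rem:p0}.

\begin{theorem}[{\cite[Theorem 1.4]{JN}}]\label{thm:main}
Let $N\geq2$, $\alpha>1$ and $p>0$. There are radii $r_1<r_2<\cdots$ satisfying
\begin{equation}\label{eq:first}
r_1\geq\left(\frac{p_0}{p}\right)^{\frac{1+\alpha}{2\alpha}}
\end{equation}
and
\begin{equation}\label{eq:gaps}
\lim_{k\to\infty}(r_{k+1}-r_k)=\pi(\alpha p)^{-\frac{1+\alpha}{2\alpha}},
\end{equation}
such that \eqref{eq:h} has exactly one radial rupture solution if $R$ is one of the $r_k$, and has none otherwise.
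\end{theorem}

The difficulty lies at the rupture point. In \cite{JN}, a solution is constructed there by inverting the linearized operator and applying the contraction principle. For uniqueness, every rupture solution is shown to approach an equilibrium in the variable $t=-\log r$, and a lemma on asymptotically autonomous linear equations is applied to the difference of two solutions \cite[Lemmas 4.4--4.8]{JN}. The uniqueness proof in \cite{GM} also begins by finding the exact asymptotics of an arbitrary rupture solution.

We need none of these steps. After normalizing the equation, we differentiate
\[
E[u,v]=\frac12v^\alpha(u'-v')^2+vF\Big(\frac uv\Big),
\qquad F(s)=\int_1^s(1-t^{-\alpha})\,dt .
\]
Taking for $v$ the explicit solution with zero pressure, we obtain a global rupture solution $U$. Taking $v=U$, we find that every radial solution $u$ satisfies
\[
E[u,U]\leq u(0)
\]
on a fixed interval $(0,\delta]$. For $u(0)=0$ this is uniqueness, and letting $u(0)\to0$ gives \eqref{eq:first}.

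The quantity $v^{-\alpha}E[u,v]$ is a relative energy, in the sense familiar from the work of C. M. Dafermos \cite{Da} and R. J. DiPerna \cite{Di} on conservation laws. Our observation is that the weight $v^\alpha$ makes it vanish at a rupture and still leaves it monotone. Three elementary arguments are taken from \cite{JN} and are proved again here: the continuation in Lemma \ref{lem:global}, the use of Sturm's theorem in Lemma \ref{lem:osc}, and the rough bounds in Lemma \ref{lem:growth}. Adding a cross term to the energy, as in Lemma \ref{lem:osc}, is a standard device for damped equations; see for instance \cite{HZ}.

Section 2 treats solutions away from the origin and contains the inequality for $E$. Section 3 proves existence and uniqueness of the rupture solution. In Section 4 we undo the normalization and obtain Theorem \ref{thm:main}.

\section{Preliminaries}

Up to the scaling \eqref{eq:scaling} below, the radial form of the equation in \eqref{eq:h} is
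\begin{equation}\label{eq:u}
\triangle u:=u''+\frac{N-1}{r}u'=u^{-\alpha}-1=-F'(u),
\end{equation}
where
\begin{equation}\label{eq:F}
F(s)=s+\frac{s^{1-\alpha}-\alpha}{\alpha-1}.
\end{equation}
The function $F$ is strictly convex, $F(1)=F'(1)=0$, and $F(s)\to\infty$ at both ends of $(0,\infty)$. By convexity,
\begin{equation}\label{eq:convex}
0\leq F(s)\leq(s-1)F'(s).
\end{equation}
Along a positive solution, the energy $e=\frac12(u')^2+F(u)$ satisfies
\begin{equation}\label{eq:e}
e'=-\frac{N-1}{r}(u')^2 .
\end{equation}

\begin{lemma}\label{lem:global}
A positive solution of \eqref{eq:u} on an open subinterval of $(0,\infty)$ is the restriction of a unique positive solution on $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $|e'|\leq2(N-1)e/r$, Gronwall's inequality bounds $e$ as long as $r$ stays in a compact subset of $(0,\infty)$. Then $(u,u')$ stays in a compact subset of $(0,\infty)\times\mathbb{R}$, so the solution continues in both directions.
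\end{proof}

From now on, a solution of \eqref{eq:u} means a positive solution on $(0,\infty)$. By continuous dependence, if the data $(u,u')$ of a sequence of solutions converge in $(0,\infty)\times\mathbb{R}$ at one point $r>0$, then the sequence converges to a solution in $C^1_{loc}(0,\infty)$.

\begin{lemma}\label{lem:osc}
Let $u$ be a nonconstant solution of \eqref{eq:u} and let $a>0$. The zeros of $u'$ in $[a,\infty)$ are simple, and they form an infinite increasing sequence whose consecutive differences tend to $\pi/\sqrt\alpha$.
\end{lemma}

\begin{proof}
Since $e$ is nonincreasing, $u$ and $u'$ are bounded on $[1,\infty)$. There, \eqref{eq:u}, \eqref{eq:e} and \eqref{eq:convex} give
\begin{align*}
\left(e+\frac{(u-1)u'}{2r}\right)'
&=-\frac{(2N-3)(u')^2+(u-1)F'(u)}{2r}-\frac{N(u-1)u'}{2r^2}\\
&\leq-\frac{e}{2r}+\frac{C}{r^2}.
\end{align*}
The function being differentiated is bounded, so $\int_1^\infty e\,dr/r<\infty$. As $e$ is monotone, it follows that $e\to0$, and hence $u\to1$, as $r\to\infty$.

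Differentiating \eqref{eq:u}, we see that $y=r^{\frac{N-1}{2}}u'\not\equiv0$ solves
\[
y''+qy=0,\qquad q=\alpha u^{-\alpha-1}-\frac{N^2-1}{4r^2}.
\]
So the zeros of $y$ are simple and do not accumulate in $(0,\infty)$. By Sturm's comparison theorem, on a half-line where $0<m\leq q\leq M$ there are infinitely many zeros, and the distance between consecutive ones lies in $[\pi/\sqrt M,\pi/\sqrt m]$. Since $q\to\alpha$, the lemma follows.
\end{proof}

The next inequality is the main tool of the paper.

\begin{lemma}\label{lem:E}
Let $u$ solve \eqref{eq:u}, let $b$ be a constant, and let $v>0$ satisfy
\begin{equation}\label{eq:v}
\triangle v=v^{-\alpha}-b,\qquad 0\leq\frac{\alpha rv'}{v}\leq2
\end{equation}
on an interval in $(0,\infty)$. On that interval, $E=E[u,v]$ satisfies
\[
E'\leq(b-1)v^\alpha(u'-v').
\]
\end{lemma}

\begin{proof}
Put $w=u-v$ and $s=u/v$, so that $E=\frac12v^\alpha(w')^2+vF(s)$. We have
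\[
w''=-\frac{N-1}{r}w'-v^{-\alpha}F'(s)+b-1,\qquad vs'=w'-(s-1)v'.
\]
When $E$ is differentiated, the two terms containing $F'(s)w'$ cancel, leaving
\begin{align*}
E'={}&-\left(\frac{N-1}{r}-\frac{\alpha v'}{2v}\right)v^\alpha(w')^2
-v'\big[(s-1)F'(s)-F(s)\big]\\
&+(b-1)v^\alpha w'.
\end{align*}
The first two terms are nonpositive by \eqref{eq:v}, \eqref{eq:convex} and $N\geq2$.
\end{proof}

\section{Rupture Solutions}

We call a solution $u$ of \eqref{eq:u} a rupture solution if $u(0):=\lim_{r\to0}u(r)=0$. We call it \textit{regular} if it extends smoothly to $r=0$ with $u(0)>0$ and $u'(0)=0$. By standard local existence and Lemma \ref{lem:global}, for each $\eta>0$ there is a regular solution $u_\eta$ with $u_\eta(0)=\eta$. Set
\[
\beta=\frac{2}{\alpha+1}\in(0,1),\qquad\text{so that}\quad\alpha\beta=2-\beta .
\]
We begin with rough bounds at the origin.

\begin{lemma}\label{lem:growth}
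If $u$ is a regular solution or a rupture solution, there are $c,C>0$, depending on $u$, such that
\[
u\geq cr^\beta,\qquad|u'|\leq Cr^{\beta-1}\qquad\text{for small }r>0.
\]
\end{lemma}

\begin{proof}
This is obvious for regular solutions, so let $u(0)=0$. For small $r$ we have $\frac12u^{-\alpha}\leq\triangle u\leq u^{-\alpha}$. In particular $r^{N-1}u'$ is increasing. Its limit at $0$ is zero, since otherwise $|u'|\geq c/r$ near $0$ and $u$ would be unbounded. Hence
\begin{equation}\label{eq:int}
u'(r)=r^{1-N}\int_0^rt^{N-1}\triangle u(t)\,dt>0 .
\end{equation}
Thus $u$ is increasing, and \eqref{eq:int} gives $u'\geq ru^{-\alpha}/(2N)$. Integrating, we get $u\geq cr^\beta$. Consequently $\triangle u\leq Cr^{\beta-2}$, and \eqref{eq:int} gives the bound on $u'$.
\end{proof}

For existence, we compare with the explicit function
\[
V(r)=\big[\beta(N-2+\beta)\big]^{-\frac1{\alpha+1}}r^\beta ,
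\]
which satisfies \eqref{eq:v} with $b=0$ on all of $(0,\infty)$.

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:u} has a rupture solution $U$ such that, for all $r>0$,
\begin{equation}\label{eq:UV}
|U'-V'|\leq r,\qquad|U-V|\leq\frac{r^2}{2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, let $U_\varepsilon$ be the solution of \eqref{eq:u} with the same value and slope as $V$ at $r=\varepsilon$. Then $E=E[U_\varepsilon,V]$ vanishes at $\varepsilon$, and Lemma \ref{lem:E} gives
\[
E'\leq V^\alpha|U_\varepsilon'-V'|\leq V^{\alpha/2}\sqrt{2E}.
\]
So $(\sqrt{2E})'\leq V^{\alpha/2}$ wherever $E>0$, and for $r\geq\varepsilon$ we obtain
\[
V^{\alpha/2}|U_\varepsilon'-V'|\leq\sqrt{2E}\leq\int_\varepsilon^rV(t)^{\alpha/2}\,dt\leq rV^{\alpha/2}.
\]
Hence $U_\varepsilon$ satisfies the first inequality in \eqref{eq:UV} for $r\geq\varepsilon$, and by integration also the second.

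Fix $a>0$ so small that $V(a)>a^2/2$. For $\varepsilon<a$, the data $(U_\varepsilon(a),U_\varepsilon'(a))$ lie in a compact subset of $(0,\infty)\times\mathbb{R}$. Along a sequence $\varepsilon\to0$, the $U_\varepsilon$ therefore converge in $C^1_{loc}(0,\infty)$ to a solution $U$. It satisfies \eqref{eq:UV}, so $U(0)=0$.
\end{proof}

By \eqref{eq:UV}, $\alpha rU'/U\to2-\beta\in(0,2)$ as $r\to0$. Fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
0<\frac{\alpha rU'}{U}\leq2\qquad\text{on }(0,\delta].
\end{equation}
We can now use $U$ itself as the comparison function.

\begin{lemma}\label{lem:stable}
If $u$ is a regular solution or a rupture solution, then
\[
E[u,U]\leq u(0)\qquad\text{on }(0,\delta].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:E} with $b=1$, the function $E[u,U]$ is nonincreasing on $(0,\delta]$. So it is enough to show that it tends to $u(0)$ as $r\to0$. By \eqref{eq:F},
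\begin{equation}\label{eq:expand}
E[u,U]=u+\frac12U^\alpha(u'-U')^2+\frac{U}{\alpha-1}\left[\Big(\frac Uu\Big)^{\alpha-1}-\alpha\right].
\end{equation}
Lemma \ref{lem:growth} and \eqref{eq:UV} show that the second term is $O(r^{\alpha\beta+2\beta-2})=O(r^\beta)$. They also show that $U/u$ is bounded near $0$, so the third term is $O(r^\beta)$ as well.
\end{proof}

\begin{corollary}\label{cor:unique}
The function $U$ is the only rupture solution of \eqref{eq:u}, and $u_\eta\to U$ in $C^1_{loc}(0,\infty)$ as $\eta\to0$.
\end{corollary}

\begin{proof}
Both terms in the definition of $E$ are nonnegative. If $u(0)=0$, Lemma \ref{lem:stable} gives $(u,u')=(U,U')$ at $r=\delta$, so $u\equiv U$. Similarly, $E[u_\eta,U](\delta)\leq\eta$ gives $(u_\eta,u_\eta')\to(U,U')$ at $r=\delta$.
\end{proof}

\section{Scaling of solutions}

A positive radial function $h$ satisfies the equation in \eqref{eq:h} exactly when
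\begin{equation}\label{eq:scaling}
h(x)=(\alpha p)^{-\frac1\alpha}\,u\Big(\frac{|x|}{\ell_p}\Big),\qquad
\ell_p=\sqrt\alpha\,(\alpha p)^{-\frac{1+\alpha}{2\alpha}},
\end{equation}
with $u$ satisfying \eqref{eq:u}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:delta} and Lemma \ref{lem:osc}, the zeros of $U'$ form a sequence $0<\rho_1<\rho_2<\cdots$ with $\rho_{k+1}-\rho_k\to\pi/\sqrt\alpha$. Put $r_k=\ell_p\rho_k$. Then \eqref{eq:gaps} holds, and \eqref{eq:scaling} with $u=U$ is a radial rupture solution of \eqref{eq:h} whenever $R=r_k$.

Conversely, let $h$ be a radial rupture solution in $B_R(0)$, and let $I$ be a component of $\{r\in(0,R):h(r)>0\}$. By Lemma \ref{lem:global}, $h$ is given on $I$ by \eqref{eq:scaling} with $u$ positive on all of $(0,\infty)$. By continuity, $h$ cannot vanish at a positive endpoint of $I$, so $I=(0,R)$. The zero of $h$ is therefore at the origin, and $u=U$ by Corollary \ref{cor:unique}. The boundary condition reads $U'(R/\ell_p)=0$, which means that $R=r_k$ for some $k$.

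It remains to prove \eqref{eq:first}. Since $U'$ changes sign at $\rho_1$, Corollary \ref{cor:unique} shows that $u_\eta'$ has a zero $R_\eta$ for all small $\eta$, with $R_\eta\to\rho_1$ as $\eta\to0$. Choose the pressure $\tilde p$ so that $\ell_{\tilde p}R_\eta=1$. With this pressure, \eqref{eq:scaling} turns $u_\eta$ into a nonconstant smooth positive solution of \eqref{eq:h} in $B_1(0)$. By \eqref{eq:p0} we have $\tilde p>p_0$, that is, $R_\eta>1/\ell_{p_0}$. Letting $\eta\to0$, we conclude that
\[
r_1=\ell_p\rho_1\geq\frac{\ell_p}{\ell_{p_0}}=\left(\frac{p_0}{p}\right)^{\frac{1+\alpha}{2\alpha}}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:p0}
Lemma \ref{lem:stable} also recovers the fact, due to \cite{DH}, that a number $p_0$ with property \eqref{eq:p0} exists. Since $1/\ell_p\to0$ as $p\to0$, it suffices to show that a regular solution $u$ with $u'(\rho)=0$ is constant when $\rho\in(0,\delta]$ is small enough, independently of $u$.

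Integrating \eqref{eq:u} gives $\int_0^\rho r^{N-1}(u^{-\alpha}-1)\,dr=0$, so $u(t)=1$ for some $t\in(0,\rho)$. Lemma \ref{lem:stable} and \eqref{eq:expand} give $u(0)\geq1-\frac{\alpha}{\alpha-1}U(t)$, while $\triangle u\geq-1$ gives $u\geq u(0)-\rho^2/(2N)$ on $[0,\rho]$. Thus $u\geq\frac12$ on $[0,\rho]$ if $\rho$ is small. With $M=\max_{[0,\rho]}|u-1|$, we then have $|\triangle u|\leq2^{\alpha+1}\alpha M$ there, and hence
\[
M\leq\int_0^\rho|u'|\,dr\leq\frac{2^\alpha\alpha\rho^2}{N}M .
\]
For small $\rho$ this forces $M=0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Da} C. M. Dafermos, \textit{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{DH} M. del Pino and G. Hernandez, \textit{Solvability of the Neumann problem in a ball for $-\Delta u+u^{-\nu}=h(|x|)$, $\nu>1$}, J. Differential Equations \textbf{124} (1996), 108--131.

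\bibitem{Di} R. J. DiPerna, \textit{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{GM} M. Ghergu and Y. Miyamoto, \textit{Radial single point rupture solutions for a general MEMS model}, arXiv:2002.12711.

\bibitem{GYZ} Z. Guo, D. Ye and F. Zhou, \textit{Existence of singular positive solutions for some semilinear elliptic equations}, Pacific J. Math. \textbf{236} (2008), 57--71.

\bibitem{HZ} A. Haraux and E. Zuazua, \textit{Decay estimates for some semilinear damped hyperbolic problems}, Arch. Rational Mech. Anal. \textbf{100} (1988), 191--206.

\bibitem{JM} H. Jiang and A. Miloua, \textit{Point rupture solutions of a singular elliptic equation}, Electron. J. Differential Equations \textbf{2013}, No. 70, 1--8.

\bibitem{JN} H. Jiang and W.-M. Ni, \textit{On steady states of van der Waals force driven thin film equations}, European J. Appl. Math. \textbf{18} (2007), 153--180. Statements are numbered as in arXiv:math/0610762.

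\bibitem{LZ} Y. Li and Y. Zhang, \textit{Rupture and far-field profiles for H\'enon-type MEMS elliptic equation with pressure}, arXiv:2611.31349.

\end{thebibliography}
\end{document}
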